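\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Commutativity of central sequence algebras of II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A separable II$_1$ factor has abelian central sequence algebra exactly when it is not McDuff. Marrakchi asked whether the central sequences of such a factor always come from an abelian subalgebra. We show that they need not even come from an amenable one:

\medskip

There is a separable II$_1$ factor $M$ such that $M'\cap M^\omega$ is abelian, but is not contained in the ultrapower of any amenable subalgebra of $M$.

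\medskip

\noindent In fact every ultraproduct of amenable subalgebras of $M$ is orthogonal to a diffuse subalgebra of $M'\cap M^\omega$. In a second example the central sequences commute and come from a hyperfinite subalgebra, but from no abelian one. The main tool is a central limit theorem for fourth moments which is uniform in the number of variables and stable under tensor products.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a separable II$_1$ factor and $\omega$ a free ultrafilter on $\mathbb N$. The bounded sequences in $M$ which asymptotically commute with every element of $M$ form the central sequence algebra
$$M_\omega=M'\cap M^\omega .$$
McDuff (\cite{McDuff}) proved that $M_\omega$ is non-abelian if and only if $M\cong M\ot R$, where $R$ is the hyperfinite II$_1$ factor. So non-commutativity of $M_\omega$ always has a visible cause inside $M$. This paper is about whether commutativity has one too.

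For C*-algebras it does. After work of Akemann and Pedersen (\cite{AP}), Phillips (\cite{Phillips}), and Ando and Kirchberg (\cite{AK}), it was proved by Enders and Shulman (\cite{ES}) that a separable C*-algebra has abelian central sequence algebra if and only if it satisfies Fell's condition, that is, if and only if it is generated by its abelian elements.

For II$_1$ factors the natural candidate for such a cause is an abelian subalgebra which captures all central sequences. This leads to the following question of Marrakchi (\cite{Marrakchi}).

\medskip

\noindent {\bf Question.} If $M_\omega$ is abelian, is there an abelian subalgebra $A\subset M$ such that $M_\omega\subset A^\omega$?

\medskip

\noindent Marrakchi observed that all the concrete non-McDuff factors he knew from the literature have such a subalgebra, and that this is how they are shown to be non-McDuff. Extending a result of Wu and Yuan (\cite{WY}), he also proved that a positive answer would imply his conjecture that a tensor product of two non-McDuff factors is non-McDuff.

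The closest earlier work is that of Ioana and Spaas (\cite{IS}), who again record the question as open. They used Gaussian and free Bogoljubov actions to construct factors whose central sequence algebra is not the tail algebra of a decreasing sequence of subalgebras. For their Gaussian actions of groups which are not inner amenable, $M_\omega$ is abelian and does lie in the ultrapower of an abelian subalgebra. Note also that every {\it separable} abelian subalgebra of $M^\omega$ has a self-adjoint generator, and so lies in an ultraproduct of abelian subalgebras. An obstruction must therefore involve more and more central sequences at once.

We answer the question in the negative, in a strong form.

\medskip

\noindent {\bf Main Theorem.} {\it
\begin{enumerate}
\item There is a separable II$_1$ factor $M$ such that $M_\omega$ is abelian and, for every sequence $(C_n)$ of amenable subalgebras of $M$, there is a diffuse subalgebra of $M_\omega$ orthogonal to $\prod_\omega C_n$.
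\item There is a separable II$_1$ factor $M$ such that $M_\omega$ is abelian and lies in the ultrapower of a hyperfinite subfactor of $M$, but for every sequence $(A_n)$ of abelian subalgebras of $M$ there is a unitary in $M_\omega$ orthogonal to $\prod_\omega A_n$.
\end{enumerate}
In both cases $M$ can be chosen to contain any given separable tracial von Neumann algebra.}

\medskip

The commutativity in these examples comes from the central limit theorem. Take free semicircular elements $s_1,s_2,\ldots$, form $k$ commuting copies $(s_j^{(a)})_j$ of this family, and put
$$x_j=k^{-1/2}\big(s_j^{(1)}+\dots+s_j^{(k)}\big).$$
For large $k$, any fixed number of the $x_j$ behave like commuting Gaussian variables. For fixed $k$, however, the whole infinite family is as far from amenable as the $s_j$ are. The task is to build a factor in which these elements are almost central, and in which {\it all} almost central elements almost commute. We do this in three steps.

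\medskip

\begin{itemize}
\item Step 1: Realize as a central sequence algebra the asymptotic fixed points of a completely positive map $T$ on an infinite tensor product of symmetric powers.
\end{itemize}

\medskip

\noindent This uses amalgamated free products and Popa's spectral gap argument (\cite{Popa}). As in \cite{IS}, the almost central elements come from a sequence of weaker and weaker Gaussian deformations.

\medskip

\begin{itemize}
\item Step 2: Show that the asymptotic fixed points of $T$ commute.
\end{itemize}

\medskip

\noindent This is the main step. An almost fixed element may involve arbitrarily many variables and arbitrarily many tensor factors, so a limit theorem for individual polynomials is not sufficient. We prove one for fourth moments, in a norm which is submultiplicative under tensor products. We then replace the tensor factors by Gaussian spaces one at a time, starting from the last.

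\medskip

\begin{itemize}
\item Step 3: Show that an amenable subalgebra is almost orthogonal to the functions of most of the $x_j$.
\end{itemize}

\medskip

\noindent Here we compare the trace with the minimal tensor norm. For part (2) of the Main Theorem the semicircular elements are replaced by anticommuting symmetries.

\medskip

We do not decide Marrakchi's conjecture on tensor products. The Main Theorem shows that it cannot be proved by reduction to abelian, or even amenable, subalgebras.

Section 1 fixes notation. Step 1 is carried out in Section 2. Section 3 contains the uniform central limit theorem, and Section 4 completes Step 2. Step 3 occupies Section 5. In Section 6 we prove the Main Theorem and give some consequences, including one for almost commuting matrices.

\section{Preliminaries}

\subsection{Tracial von Neumann algebras}
All von Neumann algebras carry a faithful normal tracial state $\tau$, and $\|x\|_p=\tau(|x|^p)^{1/p}$. Separable means with separable predual. Subalgebras are unital von Neumann subalgebras, and $E_C$ is the trace preserving conditional expectation onto $C$. The expectation of $M^\omega$ onto $\prod_\omega C_n$ sends $(x_n)$ to $(E_{C_n}(x_n))$. An element $x$ is {\it orthogonal} to $C$ if $E_C(x)=0$. A subalgebra is orthogonal to $C$ if all its elements of trace zero are.

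If $x,y$ are self-adjoint and $f:\mathbb R\to\mathbb C$ is Lipschitz, then
\begin{equation}\label{Lip}
\|f(x)-f(y)\|_2\le \mathrm{Lip}(f)\,\|x-y\|_2 .
\end{equation}
This follows from the spectral theorem for left multiplication by $x$ and right multiplication by $y$. If $C$ is amenable, then by \cite{Connes}
\begin{equation}\label{amenable}
\sum_{j=1}^L\|c_j\|_2^2\le\Big\|\sum_{j=1}^L c_j\otimes\overline{c_j}\Big\|_{\min}\qquad\text{for all } c_1,\dots,c_L\in C .
\end{equation}

\subsection{Semicircular and Clifford systems}
Let $q\in\{0,-1\}$ and let $H$ be a real Hilbert space with orthonormal basis $(e_j)$. The algebra $\Gamma_q(H)$ is generated by self-adjoint elements $s(h)$, depending linearly on $h\in H$, with $\tau(s(h))=0$ and $\|s(h)\|_2=\|h\|$. For $q=0$, $s(h)$ is the sum of the creation and annihilation operators on the full Fock space, and the $s(e_j)$ are free semicircular elements. For $q=-1$ the $s(e_j)$ are anticommuting self-adjoint unitaries. The algebra $\Gamma_{-1}(H)$ is a matrix algebra if $\dim H$ is even, and is $R$ if $H=\ell^2_{\mathbb R}$.

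We use the following standard facts (\cite{BKS}, \cite{EP}).

\smallskip

(a) The $*$-algebra of polynomials in the $s(h)$ is the orthogonal direct sum, over $d\ge0$, of the spaces of {\it Wick products} $W(\xi)$ of degree $d$. Here $\xi$ runs over the algebraic tensor power $H_{\mathbb C}^{\otimes d}$ if $q=0$, and over its antisymmetric part if $q=-1$. The norm $\|W(\xi)\|_2$ equals $\|\xi\|$ in the first case and $\sqrt{d!}\,\|\xi\|$ in the second.

\smallskip

(b) (Wick's formula) The trace $\tau(W(\xi_1)\cdots W(\xi_m))$ is a sum over the pairings of the tensor legs of $\xi_1,\dots,\xi_m$ in which no two legs of the same $\xi_i$ are paired. Each term is $0$ or $\pm1$ times the number obtained by contracting the paired legs with the bilinear extension of the inner product of $H$.

\smallskip

(c) (Second quantization) A contraction $a$ on $H$ induces a unital, trace preserving, completely positive map $\Gamma_q(a)$ with $W(\xi)\mapsto W(a^{\otimes d}\xi)$. It is an automorphism if $a$ is orthogonal, and the conditional expectation onto $\Gamma_q(aH)$ if $a$ is a projection.

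\subsection{Symmetric powers}
From now on $H=\ell^2_{\mathbb R}$. Let
$$P(k)=\big(\Gamma_q(H)^{\ot k}\big)^{S_k}$$
be the algebra of elements fixed by all permutations of the $k$ tensor factors. The tensor product is the ordinary, ungraded one also when $q=-1$. We write $x^{(a)}$ for the copy of $x\in\Gamma_q(H)$ in the $a$-th factor.

The polynomials in $P(k)$ form a weakly dense $*$-subalgebra $\mathcal P(k)$. It is the orthogonal direct sum of its homogeneous parts for the total degree in all $k$ factors. Let $\mathcal P(k,D)$ be the part of total degree at most $D$. For a function $\mu$ on $\{0,1,2,\dots\}$, let $\mu(N)$ be the map which multiplies the part of degree $d$ by $\mu(d)$. By (c), for $w\in[-1,1]$ the map $w^N=\Gamma_q(w1)^{\otimes k}$ is unital, trace preserving and completely positive on $P(k)$.

Algebraic tensor products are denoted by $\odot$.

\section{Asymptotic fixed points as central sequence algebras}

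\begin{lemma}\label{intersection}
Let $B$ and $F$ be separable tracial von Neumann algebras and let $P,Q\subset B$ be subalgebras with $P\cap Q=\mathbb C1$. Then there is a separable II$_1$ factor $M$ containing $B$ and $F$ such that
$$M_\omega=B'\cap P^\omega\cap Q^\omega .$$
\end{lemma}

\begin{proof}
Let $G=L(\mathbb F_2)*F$ and put
$$M_1=(G\ot P)*_PB,\qquad M_2=(G\ot Q)*_QB,\qquad M=M_1*_BM_2 .$$
Then $M=(G\ot P)*_PM_2$. Consider the action by conjugation on $L^2(M)\ominus L^2(P)$ of the copy of $\mathbb F_2$ in $G\ot P$. Decomposing into reduced words gives
$$L^2(M)\ominus L^2(G\ot P)\cong L^2(G)\otimes\mathcal K\otimes L^2(G)$$
as $G$-bimodules, for some Hilbert space $\mathcal K$. Here $\mathbb F_2$ acts by a multiple of the regular representation. On $L^2(G\ot P)\ominus L^2(P)$ it acts by a multiple of its representation on $L^2(G)\ominus\mathbb C1$. The latter is the sum of a multiple of the regular representation and the conjugation representation on $\ell^2(\mathbb F_2\setminus\{e\})$, whose stabilizers are cyclic.

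Thus the representation on $L^2(M)\ominus L^2(P)$ is weakly contained in the regular one. Since $\mathbb F_2=\langle u,v\rangle$ is not amenable, there is $\kappa>0$ such that
$$\|x-E_P(x)\|_2\le\kappa\big(\|[x,u]\|_2+\|[x,v]\|_2\big),\qquad x\in M .$$
The same holds for $Q$ and the other copy of $\mathbb F_2$. Hence the center of $M$ lies in $P\cap Q=\mathbb C1$, and $M_\omega\subset B'\cap P^\omega\cap Q^\omega$. Conversely, an element of this intersection commutes with $B$ and with both copies of $G$, and these generate $M$.
\end{proof}

We now describe our factors. Fix $q\in\{0,-1\}$, a separable tracial von Neumann algebra $F$, and integers $k_n\to\infty$, which will be specified in Section 4. Put $\rho_n=n/(n+1)$. We identify $H$ with $H\oplus0$ and set
$$P_n=P(k_n)\ \subset\ B_n=\Gamma_q(H\oplus H)^{\ot k_n}.$$
Let $r_n$ be the rotation of $H\oplus H$ through the angle $\arccos\rho_n$, and let $\alpha_n=\Gamma_q(r_n)^{\otimes k_n}$. Define
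$$B=\overline{\bigotimes_{n\ge1}}\,B_n,\qquad P=\overline{\bigotimes_{n\ge1}}\,P_n,\qquad P_{\ge m}=\overline{\bigotimes_{n\ge m}}\,P_n,\qquad \alpha=\bigotimes_{n\ge1}\alpha_n,\qquad Q=\alpha(P).$$
By (c), the maps $E_P\circ\alpha$ and $E_P\circ\alpha^{-1}$ both restrict on $P$ to
$$T=\bigotimes_{n\ge1}\rho_n^{\,N}.$$
As an operator on $L^2(P)$ it satisfies $0\le T\le1$, commutes with $E_{P_{\ge m}}$, and is at most $\rho_m$ on $L^2(P)\ominus L^2(P_{\ge m})$. Therefore
\begin{equation}\label{tail}
(1-\rho_m)\|x-E_{P_{\ge m}}(x)\|_2\le\|x-Tx\|_2,\qquad x\in P .
\end{equation}
Also $E_Q(x)=\alpha(Tx)$ for $x\in P$, so that $\|x-E_Q(x)\|_2^2=\|x\|_2^2-\|Tx\|_2^2$. This gives
\begin{equation}\label{angle}
\|x-Tx\|_2^2\le\|x-E_Q(x)\|_2^2\le2\|x\|_2\|x-Tx\|_2,\qquad x\in P .
\end{equation}
In particular $P\cap Q\subset\bigcap_mP_{\ge m}=\mathbb C1$. Let $M$ be the factor given by Lemma \ref{intersection}. We let $T$ act on $P^\omega$ coordinatewise.

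\begin{proposition}\label{fixed}
We have $M_\omega=\{x\in P^\omega\;|\;Tx=x\}$. Moreover, $M_\omega\subset(P_{\ge m})^\omega$ for every $m$.
\end{proposition}

\begin{proof}
By (\ref{angle}), the fixed points of $T$ in $P^\omega$ form the algebra $P^\omega\cap Q^\omega$. By (\ref{tail}) they lie in every $(P_{\ge m})^\omega$. So they commute with every $B_n$, and hence with $B$. Now apply Lemma \ref{intersection}.
\end{proof}

\section{A uniform central limit theorem}

\subsection{Elementary forms}
The usual norm of multilinear forms on Hilbert spaces is not submultiplicative under tensor products. We work with a larger norm which is.

\medskip

\noindent {\bf Definition} Let $X_1,\dots,X_4$ be inner product spaces. A $4$-linear form $\Lambda$ on $X_1\times\dots\times X_4$ is {\it elementary} if
$$\Lambda(x_1,x_2,x_3,x_4)=\sum_{a,b,c,d,e,f}(V_1x_1)_{abc}\,(V_2x_2)_{ade}\,(V_3x_3)_{bdf}\,(V_4x_4)_{cef},$$
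where each of the six indices runs over its own non-empty set, and each $V_i$ is a linear contraction from $X_i$ to the corresponding $\ell^2$-space. For an arbitrary form we put
$$\|\Lambda\|_\diamond=\inf\Big\{\sum_t|c_t|\;\Big|\;\Lambda=\sum_tc_t\Lambda_t\ \text{(finite sum), each $\Lambda_t$ elementary}\Big\}\in[0,\infty].$$

\medskip

Thus each pair of arguments shares one index. A form with fewer than four arguments is regarded as a $4$-linear form with $X_i=\mathbb C$ in the missing places.

\begin{lemma}\label{diamond}
(i) $|\Lambda(x_1,\dots,x_4)|\le\|\Lambda\|_\diamond\prod_i\|x_i\|$.

(ii) $\|\Lambda\otimes\Lambda'\|_\diamond\le\|\Lambda\|_\diamond\|\Lambda'\|_\diamond$, where the spaces $X_i\odot X_i'$ carry the Hilbert tensor norm.

(iii) Composing the arguments with linear contractions does not increase $\|\cdot\|_\diamond$.

(iv) The form $\tau(x_1x_2x_3x_4)$ on the polynomials of degree at most $D$ in $\Gamma_q(H)$, with the norm $\|\cdot\|_2$, has finite $\diamond$-norm.
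\end{lemma}

\begin{proof}
(i) We may assume that $\Lambda$ is elementary. Put
$$y_{bcde}=\sum_a|(V_1x_1)_{abc}(V_2x_2)_{ade}|,\qquad z_{bcde}=\sum_f|(V_3x_3)_{bdf}(V_4x_4)_{cef}| .$$
By the Cauchy--Schwarz inequality, $\|y\|_{\ell^2}\le\|x_1\|\|x_2\|$ and $\|z\|_{\ell^2}\le\|x_3\|\|x_4\|$. So the defining sum converges absolutely, and is bounded by $\langle y,z\rangle\le\prod_i\|x_i\|$.

(ii) The tensor product of two elementary forms is elementary: take products of the index sets and tensor products of the contractions.

(iii) is clear.

(iv) Expand each $x_i$ in Wick products and apply Wick's formula. The number of terms depends only on $D$. By (a), the map sending $x_i$ to the tensor $\xi_i$ of one of its homogeneous components is a contraction. Each contraction of legs in (b) is elementary: the index shared by two arguments is the tuple of basis indices of the pairs which join them.
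\end{proof}

\subsection{Comparison with a Gaussian process}
The limit theorem below is a uniform version of the central limit theorem for symmetric statistics. See \cite{DM} for the classical case, and \cite{GvW}, \cite{GB} for non-commuting variables. The expansion is the usual one, and what matters for us is the norm in which the error is estimated.

Let $K$ be the space of polynomials of trace zero in $\Gamma_q(H)$. Write $(k)_r=k(k-1)\cdots(k-r+1)$. For a symmetric tensor $f\in K^{\odot r}$, $0\le r\le k$, put
$$U_r(f)=\frac1{\sqrt{r!\,(k)_r}}\sum_{\iota}f_\iota\ \in\mathcal P(k).$$
Here $\iota$ runs over the injections $\{1,\dots,r\}\to\{1,\dots,k\}$, and $f_\iota$ is $f$ placed in the tensor factors $\iota(1),\dots,\iota(r)$. The element $f_\iota$ depends only on the range of $\iota$, and different ranges give orthogonal elements. Hence $\|U_r(f)\|_2=\|f\|$. Splitting each tensor factor as $\mathbb C1\oplus K$, we see that every $x\in\mathcal P(k)$ is uniquely an orthogonal sum $x=\sum_rU_r(f_r)$.

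Since $\tau$ is a trace, $\tau(ab)$ is a real inner product on the self-adjoint part of $K$. Let $g$ be the centered Gaussian process with this covariance, extended complex linearly to $K$. Thus
$$\E[g(a)g(b)]=\tau(ab),\qquad g(a^*)=\overline{g(a)}.$$
Let $I_r$ be the linear map sending $a_1\otimes\dots\otimes a_r$ to the classical Wick product of $g(a_1),\dots,g(a_r)$ (\cite{Janson}, Chapter 3). We define a $*$-preserving linear map $J$ from $\mathcal P(k)$ to scalar random variables by
$$J(U_r(f))=\frac{1}{\sqrt{r!}}\,I_r(f).$$
On $\mathcal P(k,D)$, with the norm $\|\cdot\|_2$, consider the forms
\begin{align*}
\Lambda_{k,D}(x_1,\dots,x_4)&=\tau(x_1x_2x_3x_4),\\
\Theta_{k,D}(x_1,\dots,x_4)&=\tau(x_1x_2x_3x_4)-\E[Jx_1\,Jx_2\,Jx_3\,Jx_4].
\end{align*}

\begin{theorem}\label{CLT}
For every $D\ge1$ there is $c(D)\ge1$ such that for all $k\ge4D$
$$\|\Lambda_{k,D}\|_\diamond\le c(D)\qquad\text{and}\qquad\|\Theta_{k,D}\|_\diamond\le c(D)\,k^{-1/2}.$$
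\end{theorem}

\begin{proof}
Let $K_D$ be the part of $K$ of degree at most $D$. If $x=\sum_rU_r(f_r)$ lies in $\mathcal P(k,D)$, then only $r\le D$ occur, $f_r\in K_D^{\odot r}$, and $x\mapsto f_r$ is a contraction. By Lemma \ref{diamond} (iii) it is enough to fix $r_1,\dots,r_4\le D$, take $x_i=U_{r_i}(f_i)$, and estimate the resulting forms in $f_1,\dots,f_4$.

Expand the product $x_1x_2x_3x_4$. Four injections $\iota_1,\dots,\iota_4$ determine a partition $\pi$ of the $r=r_1+\dots+r_4$ legs of $f_1,\dots,f_4$: two legs are in the same block when they are placed in the same tensor factor. A block contains at most one leg of each $f_i$. Each such partition arises from $(k)_{|\pi|}$ choices of injections, where $|\pi|$ is the number of blocks. The trace of the corresponding term is a form $\Lambda_\pi(f_1,\dots,f_4)$ which does not depend on $k$. It is the tensor product, over the blocks of $\pi$, of the forms
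$$(a_1,\dots,a_t)\mapsto\tau(a_1\cdots a_t),\qquad a_1,\dots,a_t\in K_D,$$
where $t\le4$ is the size of the block. It vanishes if $\pi$ has a block of size one. By Lemma \ref{diamond} (ii)--(iv), $\|\Lambda_\pi\|_\diamond$ is bounded in terms of $D$. We obtain
$$\tau(x_1x_2x_3x_4)=\prod_i(r_i!)^{-1/2}\sum_\pi\frac{(k)_{|\pi|}}{\prod_i\sqrt{(k)_{r_i}}}\;\Lambda_\pi(f_1,\dots,f_4),$$
where $\pi$ runs over the partitions above with no block of size one. On the other hand, Wick's formula for the Gaussian process gives
$$\E[Jx_1\,Jx_2\,Jx_3\,Jx_4]=\prod_i(r_i!)^{-1/2}\sum_{\pi\text{ a pairing}}\Lambda_\pi(f_1,\dots,f_4).$$
If $\pi$ is a pairing, then $|\pi|=r/2$ and the fraction in the first sum is $1+O_D(1/k)$. Otherwise $|\pi|\le(r-1)/2$ and the fraction is $O_D(k^{-1/2})$. The number of partitions is bounded in terms of $D$, so both estimates follow.
\end{proof}

\section{The asymptotic fixed points commute}

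\subsection{Bounding the degree}
To apply Theorem \ref{CLT} we must cut off high degrees in infinitely many tensor factors, and keep control of the $4$-norm while doing so. We therefore need cut-offs whose norms on $L^4$ are close to $1$. We get them from holomorphy of the semigroup, an idea which goes back to Pisier (\cite{Pisier}) and is used in a similar way in \cite{MN} and \cite{EI}.

\begin{lemma}\label{cutoff}
Let $0<\rho<1$ and $\epsilon>0$. There are $D\ge1$ and a function $\mu$ with $\mu(d)=0$ for $d>D$ such that, for every $k$, every tracial von Neumann algebra $C$ and every $x\in\mathcal P(k)\odot C$,
$$\big\|\big((\mu(N)-\rho^N)\otimes\id\big)x\big\|_4\le\epsilon\|x\|_4 .$$
\end{lemma}

\begin{proof}
Write $V(w)=w^N\otimes\id$ on $P(k)\ot C$. This map is a contraction for the operator norm if $w\in[-1,1]$, and for the $2$-norm if $|w|\le1$. Recall that $\tanh$ maps the strip $|\mathrm{Im}\,\zeta|<\pi/4$ conformally onto the unit disc. We claim that
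\begin{equation}\label{Stein}
\|V(\tanh\zeta)x\|_4\le\|x\|_4\qquad\text{whenever }|\mathrm{Im}\,\zeta|<\pi/8 .
\end{equation}
This is Stein interpolation. Write $\zeta=a+ib$. By density we may take $x=u|x|$ and $y=v|y|$ to be invertible elements of $P(k)\ot C$ with $\|x\|_4=\|y\|_{4/3}=1$. The function
$$z\mapsto\tau\Big(V\big(\tanh(a+2ibz)\big)\big(u|x|^{2z}\big)\;v|y|^{(4-2z)/3}\Big)$$
is bounded and holomorphic on $0\le\mathrm{Re}\,z\le1$. It is bounded by $1$ on $\mathrm{Re}\,z=0$ by the operator norm estimate, and on $\mathrm{Re}\,z=1$ by the $2$-norm estimate. Its value at $z=1/2$ is $\tau((V(\tanh\zeta)x)y)$. The three lines theorem gives (\ref{Stein}).

Now let $\varphi(z)=\tanh(\frac12\,\mathrm{artanh}\,z)$ for $|z|<1$. By (\ref{Stein}), each $V(\varphi(z))$ is a contraction for the $4$-norm. Since $\varphi(0)=0$, we can write
$$\varphi(z)^d=\sum_{j\ge0}a_j(d)z^j,\qquad\text{with } a_j(d)=0\text{ for }d>j.$$
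For $x\in\mathcal P(k)\odot C$, Cauchy's estimates for $z\mapsto V(\varphi(z))x$ give $\|(a_j(N)\otimes\id)x\|_4\le\|x\|_4$. We have $\rho=\varphi(z_0)$ for $z_0=2\rho/(1+\rho^2)<1$. Choose $D$ with $\sum_{j>D}z_0^j\le\epsilon$ and put $\mu(d)=\sum_{j\le D}a_j(d)z_0^j$.
\end{proof}

We can now complete the definition of $M$. Let $D_n$ and $\mu_n$ be given by Lemma \ref{cutoff} for $\rho=\rho_n$ and $\epsilon=2^{-n}$. They do not depend on the $k_n$. We choose $k_n\ge4D_n$ so large that
\begin{equation}\label{choice}
c(D_1)\,c(D_2)\cdots c(D_n)\,k_n^{-1/2}\le2^{-n}.
\end{equation}
Write $X_n=\mathcal P(k_n,D_n)\subset P_n$, $\Lambda_n=\Lambda_{k_n,D_n}$ and $\Theta_n=\Theta_{k_n,D_n}$.

\subsection{Replacing the tensor factors}
The next argument is Lindeberg's replacement method, in the spirit of \cite{MOO}. The order of the replacements is essential. When the $n$-th factor is replaced, the earlier factors are controlled by (\ref{choice}). The later factors, whose number is unbounded, are already commutative and can be treated pointwise.

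\begin{proposition}\label{Lindeberg}
Let $1\le m\le l$ and $x,y\in X_m\odot\dots\odot X_l$. Then
$$\|[x,y]\|_2\le5\cdot2^{-m/2}\,\|x\|_4\|y\|_4 .$$
\end{proposition}

\begin{proof}
Let $J_m,\dots,J_l$ be the maps $J$ of Section 3 for $k_m,\dots,k_l$, built from independent Gaussian processes. For $m-1\le n\le l$ and $x\in X_m\odot\dots\odot X_l$ put
$$x^{[n]}=(\id\otimes\dots\otimes\id\otimes J_{n+1}\otimes\dots\otimes J_l)(x).$$
This is a random element of a finite-dimensional subspace of $X_m\odot\dots\odot X_n$, and all its moments are finite. We have $x^{[l]}=x$, while $x^{[m-1]}$ is scalar. Define
$$\Phi_n(x_1,\dots,x_4)=\E\,\tau\big(x_1^{[n]}x_2^{[n]}x_3^{[n]}x_4^{[n]}\big),\qquad\nu_n(x)=\big(\E\,\|x^{[n]}\|_4^4\big)^{1/4}.$$
Integrating over the $n$-th Gaussian process first, we find for $m\le n\le l$ that
$$(\Phi_n-\Phi_{n-1})(x_1,\dots,x_4)=\E\Big[(\Lambda_m\otimes\dots\otimes\Lambda_{n-1}\otimes\Theta_n)\big(x_1^{[n]},\dots,x_4^{[n]}\big)\Big].$$
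By Theorem \ref{CLT}, Lemma \ref{diamond} (ii) and (\ref{choice}), the form on the right has $\diamond$-norm at most $2^{-n}$. Using Lemma \ref{diamond} (i), the inequality $\|\cdot\|_2\le\|\cdot\|_4$ and H\"older's inequality, we get
\begin{equation}\label{step}
|(\Phi_n-\Phi_{n-1})(x_1,\dots,x_4)|\le2^{-n}\,\E\prod_i\|x_i^{[n]}\|_2\le2^{-n}\prod_i\nu_n(x_i).
\end{equation}
The maps $J_n$ preserve adjoints, so $\nu_n(x^*)=\nu_n(x)$ and $\nu_n(x)^4=\Phi_n(x^*,x,x^*,x)$. Hence (\ref{step}) gives $\nu_{n-1}(x)^4\le(1+2^{-n})\nu_n(x)^4$. Since $\prod_{n\ge1}(1+2^{-n})<3$, it follows that $\nu_n(x)^4\le3\|x\|_4^4$ for all $n$. Summing (\ref{step}) over $n$ now yields
\begin{equation}\label{total}
|\tau(x_1x_2x_3x_4)-\Phi_{m-1}(x_1,\dots,x_4)|\le6\cdot2^{-m}\prod_i\|x_i\|_4 .
\end{equation}
The form $\Phi_{m-1}$ is symmetric in its four arguments, and
$$\|[x,y]\|_2^2=\tau(y^*x^*xy)-\tau(y^*x^*yx)-\tau(x^*y^*xy)+\tau(x^*y^*yx).$$
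Applying (\ref{total}) to each term gives $\|[x,y]\|_2^2\le24\cdot2^{-m}\|x\|_4^2\|y\|_4^2$.
\end{proof}

\begin{theorem}\label{abelian}
For all $m\ge1$ and $x,y\in P_{\ge m}$,
\begin{equation}\label{commutator}
\|[Tx,Ty]\|_2\le80\cdot2^{-m/2}\,\|x\|_4\|y\|_4 .
\end{equation}
Consequently $M_\omega$ is abelian.
\end{theorem}

\begin{proof}
The map $T$ is a contraction for the $4$-norm, so both sides of (\ref{commutator}) are continuous in that norm. We may thus assume that $x,y\in\mathcal P(k_m)\odot\dots\odot\mathcal P(k_l)$ for some $l$, and that $\|x\|_4=\|y\|_4=1$. Let $S=\mu_m(N)\otimes\dots\otimes\mu_l(N)$. Writing $\mu_n(N)=\rho_n^N+(\mu_n(N)-\rho_n^N)$ and expanding, we get from Lemma \ref{cutoff}
$$\|Sx-Tx\|_4\le\prod_{n\ge m}(1+2^{-n})-1\le4\cdot2^{-m}.$$
In particular $\|Sx\|_4\le3$, and the same estimates hold for $y$. Since $Sx$ and $Sy$ lie in $X_m\odot\dots\odot X_l$, Proposition \ref{Lindeberg} gives
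\begin{align*}
\|[Tx,Ty]\|_2&\le\|[Sx,Sy]\|_2+2\|Sx-Tx\|_4\|Sy\|_4+2\|Tx\|_4\|Sy-Ty\|_4\\
&\le45\cdot2^{-m/2}+32\cdot2^{-m}.
\end{align*}
This proves (\ref{commutator}).

Now let $x,y\in M_\omega$ be contractions. By Proposition \ref{fixed} they are fixed by $T$ and, for each $m$, are represented by sequences of contractions in $P_{\ge m}$. So $\|[x,y]\|_2\le80\cdot2^{-m/2}$ for every $m$, that is, $[x,y]=0$.
\end{proof}

\section{Central sequences which avoid amenable subalgebras}

For $n,j\ge1$ let
$$x_{n,j}=k_n^{-1/2}\sum_{a=1}^{k_n}s(e_j)^{(a)}\ \in P_n .$$
The distribution of $x_{n,j}$ does not depend on $j$. By the classical central limit theorem it converges, as $n\to\infty$, to the standard Gaussian measure $\gamma$. Also $\|\alpha(x_{n,j})-x_{n,j}\|_2^2=2-2\rho_n$. Since $T=E_P\circ\alpha$ on $P$, (\ref{Lip}) gives
\begin{equation}\label{almostfixed}
\|Tf(x_{n,j})-f(x_{n,j})\|_2\le\mathrm{Lip}(f)\sqrt{2-2\rho_n}.
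\end{equation}

\begin{lemma}\label{Gaussian}
For every sequence $(j_n)$ there is a trace preserving embedding of $L^\infty(\mathbb R,\gamma)$ into $M_\omega$ which sends the function $\lambda\mapsto e^{it\lambda}$ to $(\exp(itx_{n,j_n}))_n$, for each $t\in\mathbb R$.
\end{lemma}

\begin{proof}
By (\ref{almostfixed}) and Proposition \ref{fixed}, these sequences define a one-parameter group of unitaries in $M_\omega$. Their traces are $e^{-t^2/2}$, which is the Fourier transform of $\gamma$.
\end{proof}

The next two lemmas tell us how to choose $j_n$.

\begin{lemma}\label{free}
Let $q=0$, let $C\subset M$ be an amenable subalgebra and let $f:\mathbb R\to\mathbb C$ be continuous. Then for every $n$
$$\lim_{L\to\infty}\frac1L\sum_{j=1}^L\big\|E_C(f(x_{n,j}))-\tau(f(x_{n,j}))\big\|_2^2=0 .$$
\end{lemma}

\begin{proof}
Write $k=k_n$ and $Y_j=\{s(e_j)\}''\subset\Gamma_0(H)$. For $w\in Y_1^{\ot k}$ let $w_j$ be the corresponding element of $Y_j^{\ot k}\subset B_n$. The formula
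$$\sigma(w)=\limsup_{L\to\infty}\Big(\frac1L\sum_{j\le L}\|E_C(w_j)\|_2^2\Big)^{1/2}$$
defines a seminorm with $\sigma(w)\le\|w\|_2$. It suffices to show that $\sigma$ vanishes on the elements of trace zero. By linearity and density we may assume that $w$ is an elementary tensor of contractions, one of which has trace zero.

Since $E_C\otimes\overline{E_C}$ is contractive for the minimal norm, (\ref{amenable}) gives
$$\sum_{j\le L}\|E_C(w_j)\|_2^2\le\Big\|\sum_{j\le L}w_j\otimes\overline{w_j}\Big\|_{\min}=\Big\|\sum_{j\le L}y_j\otimes z_j\Big\|_{\min}.$$
Here $y_j\in Y_j$ is the tensor factor of $w_j$ with trace zero, and $z_j$ is the contraction formed by all the remaining tensor factors. We estimate the last norm by a standard argument for free families. Let $p_j$ be the projection of the full Fock space onto the words beginning with $e_j$. These projections are mutually orthogonal, and $(1-p_j)y_j(1-p_j)=\tau(y_j)(1-p_j)=0$. Hence
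$$\sum_{j\le L}y_j\otimes z_j=\sum_{j\le L}p_jy_j\otimes z_j+\sum_{j\le L}(1-p_j)y_jp_j\otimes z_j .$$
The terms of the first sum on the right have orthogonal ranges, and those of the second have orthogonal supports. So the norm is at most $2\sqrt L$, and $\sigma(w)=0$.
\end{proof}

\begin{lemma}\label{Clifford}
Let $q=-1$, let $A\subset M$ be an abelian subalgebra and let $f:\mathbb R\to[-1,1]$ be odd. Then for every $n$
$$\sum_{j=1}^\infty\|E_A(f(x_{n,j}))\|_2^2\le2^{k_n}.$$
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,k_n\}$ of odd cardinality put $u_{I,j}=\prod_{a\in I}s(e_j)^{(a)}$. For fixed $I$ these are anticommuting self-adjoint unitaries. So $\|\sum_{j\le L}c_ju_{I,j}\|=1$ for every real unit vector $(c_j)$. Applying $E_A$ and then a character $\chi$ of $A$, we get $\sum_{j\le L}\chi(E_A(u_{I,j}))^2\le1$. Thus $\sum_{j\le L}E_A(u_{I,j})^2\le1$, and so $\sum_j\|E_A(u_{I,j})\|_2^2\le1$.

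For fixed $j$ the elements $s(e_j)^{(a)}$ are independent random signs, and $f(x_{n,j})$ is an odd function of them. Its Walsh expansion is $f(x_{n,j})=\sum_{|I|\text{ odd}}b_Iu_{I,j}$, where the $b_I$ do not depend on $j$ and $\sum_Ib_I^2\le1$. By the triangle inequality, the sum in the statement is at most $(\sum_I|b_I|)^2\le2^{k_n}$.
\end{proof}

\section{When commuting central sequences do not come from a subalgebra}

\begin{proof}[Proof of the Main Theorem]
Let $M$ be the factor of Section 2, with $(k_n)$ as in (\ref{choice}). It contains the given algebra $F$, and $M_\omega$ is abelian by Theorem \ref{abelian}. Let $t_1,t_2,\dots$ be an enumeration of $\mathbb Q$.

\smallskip

(1) Take $q=0$, and let $C_n\subset M$ be amenable. By Lemma \ref{free} we can choose $j_n$ such that
$$\sum_{r=1}^n\big\|E_{C_n}(\exp(it_rx_{n,j_n}))-\tau(\exp(it_rx_{n,j_n}))\big\|_2^2\le\frac1n .$$
Consider the copy of $L^\infty(\mathbb R,\gamma)$ in $M_\omega$ given by Lemma \ref{Gaussian}. The expectation onto $\prod_\omega C_n$ agrees with the trace on the functions $e^{it\lambda}$, $t\in\mathbb Q$. These span a dense subspace of $L^2(\mathbb R,\gamma)$. So this diffuse subalgebra of $M_\omega$ is orthogonal to $\prod_\omega C_n$.

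\smallskip

(2) Take $q=-1$. Then $B\cong R$, and $M_\omega\subset B^\omega$ by Proposition \ref{fixed}. Let $A_n\subset M$ be abelian. By Lemma \ref{Clifford} we can choose $j_n$ such that
$$\sum_{r=1}^n\|E_{A_n}(\sin(t_rx_{n,j_n}))\|_2^2\le\frac1n .$$
In the corresponding copy of $L^\infty(\mathbb R,\gamma)$, the functions $\sin(t\lambda)$, $t\in\mathbb Q$, are orthogonal to $\prod_\omega A_n$. They span a dense subspace of the odd functions in $L^2(\mathbb R,\gamma)$. Hence the unitary $\mathrm{sign}(\lambda)\in M_\omega$ is orthogonal to $\prod_\omega A_n$.
\end{proof}

Taking the sequence of subalgebras to be constant, we see that either part answers Marrakchi's question. For the first factor we can say a little more.

\begin{corollary}
Let $M$ be as in part (1) of the Main Theorem. If $C\subset M$ is a subalgebra with $M_\omega\subset C^\omega$, then $C$ has no non-zero amenable direct summand.
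\end{corollary}

\begin{proof}
Let $z$ be a central projection of $C$ such that $Cz$ is amenable, and let $C_0=Cz\oplus\mathbb C(1-z)$. There is a unitary $u\in M_\omega$ orthogonal to $C_0^\omega$. Since $u\in C^\omega$, we have $uz\in C_0^\omega$. Therefore $\tau(z)=\tau(u^*uz)=0$.
\end{proof}

\begin{corollary}
There are uncountably many pairwise non-isomorphic factors satisfying part (1) of the Main Theorem, and likewise for part (2).
\end{corollary}

\begin{proof}
Otherwise the tensor product of a set of representatives would be a separable II$_1$ factor containing every separable II$_1$ factor. By \cite{Ozawa} no such factor exists.
\end{proof}

The same phenomenon already occurs in matrix algebras. The image of the whole unit ball under a completely positive map can almost commute, in the normalized Hilbert--Schmidt norm, and yet be almost as far as possible from every abelian subalgebra.

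\begin{corollary}
For every $\epsilon>0$ there are $d\in\mathbb N$ and a unital, trace preserving, completely positive map $\Psi$ on $M_d(\mathbb C)$ such that:

(i) $\|[\Psi(x),\Psi(y)]\|_2\le\epsilon$ for all contractions $x,y$;

(ii) for every abelian subalgebra $A\subset M_d(\mathbb C)$ there is a contraction $x$ with $\|\Psi(x)-a\|_2\ge1-\epsilon$ for all $a\in A$.
\end{corollary}

\begin{proof}
Let $q=-1$. Choose an odd Lipschitz function $f:\mathbb R\to[-1,1]$ with $\|f\|_{L^2(\gamma)}>1-\epsilon/3$. By (\ref{almostfixed}) we can fix $n$ so large that $80\cdot2^{-n/2}\le\epsilon$ and the elements $y_j=f(x_{n,j})$ satisfy
$$\|y_j\|_2\ge1-\epsilon/3,\qquad\|Ty_j-y_j\|_2\le\epsilon/3 .$$
Take an even $L$ with $2^{k_n}/L\le(\epsilon/3)^2$, and let $H_L$ be the span of $e_1,\dots,e_L$. Then $\Gamma_{-1}(H_L)^{\otimes k_n}$ is a matrix algebra. Let $\Psi$ be the average over $S_{k_n}$, followed by $\rho_n^N$. Then (i) follows from (\ref{commutator}). Given $A$, Lemma \ref{Clifford} provides $j\le L$ with $\|E_A(y_j)\|_2\le\epsilon/3$, and $x=y_j$ satisfies (ii).
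\end{proof}

\end{document}
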